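\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HR}{\operatorname{HR}}
\newcommand{\rank}{\operatorname{rk}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\tw}[1]{\langle #1\rangle}

\title{Hodge-Riemann Classes from Flag Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ross and Toma that derived Schur classes of nef vector bundles are limits of classes with the Hodge-Riemann property. By Jacobi's formula, a Schur class is the pushforward from the flag bundle of the top Chern class of a direct sum of tautological quotients. This reduces the theorem to the Bloch-Gieseker argument on a smooth variety. The proof extends to products of derived Schur classes and to compact K\"ahler manifolds.
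\end{abstract}
\maketitle

\section{Introduction}

It is often said that every good theorem has a short proof, usually by people who are not being asked to supply one. In this note we supply one for a theorem of Ross and Toma \cite{RT2} on characteristic classes of nef vector bundles.

Let $X$ be a complex projective manifold of dimension $d\ge2$. Each $\Omega\in H^{d-2,d-2}(X;\R)$ determines a symmetric bilinear form
$$Q_\Omega(\alpha,\alpha')=\int_X\alpha\,\Omega\,\alpha'\quad\text{on } H^{1,1}(X;\R).$$
Following \cite{RT2}, let $\HR(X)$ be the set of $\Omega$ for which $Q_\Omega$ is non-degenerate with exactly one positive eigenvalue, and let $\overline{\HR}(X)$ be its closure in $H^{d-2,d-2}(X;\R)$. The \emph{derived Schur polynomial} $s^{(i)}_\lambda$ is the coefficient of $t^i$ in $s_\lambda(x_1+t,\dots,x_e+t)$, so that $s_\lambda^{(0)}$ is the Schur polynomial $s_\lambda$.

\begin{theorem*}[= Theorem \ref{thm:main}; Ross-Toma {\cite[Theorem 7.2]{RT2}}]
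If $E$ is a nef $\Q$-twisted vector bundle on $X$ and $|\lambda|=d-2+i$, then $s^{(i)}_\lambda(E)\in\overline{\HR}(X)$.
\end{theorem*}

We also recover the three complements that accompany this statement in \cite{RT2}:
\begin{itemize}
\item If $\rank E\ge\lambda_1$, then a small ample twist of $E$ moves the class into $\HR(X)$ itself (Corollary \ref{cor:generic}).
\item The theorem holds for products of derived Schur classes of several nef bundles (Theorem \ref{thm:products}).
\item It holds for nef $\R$-twisted bundles on compact K\"ahler manifolds (Theorem \ref{thm:kahler}).
\end{itemize}

\begin{center}*\end{center}

The idea is as follows. The flag bundle of $E$ carries tautological quotients $E_1,\dots,E_e$ of $E$, where $E_k$ has Chern roots $y_1,\dots,y_k$. Jacobi's formula says that $s_\lambda(E)$ is the pushforward of a single monomial $y_1^{m_1}\cdots y_e^{m_e}$. The classes $y_2,\dots,y_e$ are in general not nef. However the exponents decrease, so the monomial can be regrouped as
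$$y_1^{m_1-m_2}\,(y_1y_2)^{m_2-m_3}\cdots(y_1\cdots y_e)^{m_e}.$$
This is the top Chern class of
$$E_1^{\oplus(m_1-m_2)}\oplus E_2^{\oplus(m_2-m_3)}\oplus\dots\oplus E_e^{\oplus m_e},$$
which is nef when $E$ is. We twist this bundle by a small ample class \emph{on the flag bundle}, and push forward its top Chern class. The result lies in $\HR(X)$ and is as close to $s_\lambda(E)$ as we please.

\subsection{Comparison with previous work}
The strategy of reducing Schur classes to top Chern classes is due to Fulton and Lazarsfeld \cite{FL}. The proof in \cite{RT2} follows them in using a singular determinantal cone and the Kempf-Laksov formula. It then resolves the singularities of the cone, proves Fulton-Lazarsfeld positivity for derived Schur classes, transports a weak form of the Hodge-Riemann property down to $X$, and finally passes from the weak property to $\overline{\HR}(X)$ by a determinant argument. Our proof of Theorem \ref{thm:main} needs none of these steps. Apart from basic properties of Chern classes and nef bundles, it quotes only the classical Hard Lefschetz theorem, the classical Hodge-Riemann relations on $H^{1,1}$, Bertini's theorem and the Jacobi-Trudi identity.

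The other proofs we know establish stronger or more general results, with correspondingly more machinery. For ample bundles, Ross and Toma \cite{RT1} obtain membership of $\HR(X)$ itself, and Lu and Zheng \cite{LuZ} extend this to other bidegrees; both use the cones. Larson and Stapledon \cite[Example 1.3]{LS} show without cones that $Q_{s_\lambda(E)}$ has at most one positive eigenvalue. They use the higher Hodge-Riemann relations on fiber powers of $\PP(E)$, the descent lemma of Cattani-Kaplan-Schmid and Kashiwara-Kawai, and an induction that removes rectangles from the partition. That induction is the closest relative we know of the regrouping above. Li \cite[Proposition 1.3]{Li}, building on work of Li and Zheng \cite{LiZ}, also uses top Chern classes on a smooth auxiliary space. That space is built from Bott-Samelson resolutions of Schubert varieties, and the argument is carried out with polarized Hodge-Lefschetz modules. (We know \cite{LiZ} only from excerpts and from the account in \cite{Li}.) We do not reprove these stronger results.

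Several of our ingredients are borrowed. Lemma \ref{lem:gysin} is the classical Gysin formula for a flag bundle; see \cite{FP}, and see \cite{Fagioli} for its use in the study of positivity of Schur forms. Monomials with decreasing exponents are familiar as the Schubert polynomials of dominant permutations. Lemma \ref{lem:top} is due to Bloch and Gieseker \cite{BG} and, for the signature, to Ross and Toma \cite[Proposition 3.1]{RT1}. The use of $X\times\PP^i$ for derived classes is taken from \cite{RT2}, and Lemma \ref{lem:push} is a variant of the linear algebra in \cite[\S6]{RT2}. We include proofs of all three lemmas. What we have not found elsewhere is the use of the nef bundle displayed above, and of its perturbation on the flag bundle, to prove the theorem.

\subsection{Organization of the paper}
We fix notation in \S\ref{sec:notation}, construct the nef bundle in \S\ref{sec:flag}, and treat top Chern classes in \S\ref{sec:top}. The main theorem is proved at the start of \S\ref{sec:main}. The rest of that section and \S\ref{sec:kahler} contain the complements.

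\section{Notation and conventions}\label{sec:notation}

Manifolds are compact, connected and K\"ahler, and we often omit pullbacks from the notation. We write $\PP(V)$ for the bundle of one-dimensional quotients of a holomorphic vector bundle $V$. A \emph{tower} is a composition $\pi:Y\to X$ of such projective bundles. For a tower, $Y$ is K\"ahler, $Y$ is projective if $X$ is, and $\pi^*$ is injective on cohomology.

A \emph{twisted bundle} $E=V\tw\delta$ on $X$ consists of a vector bundle $V$ and a class $\delta\in H^{1,1}(X;\R)$, its \emph{twist}. It is \emph{$\Q$-twisted} if $X$ is projective and $\delta\in N^1(X)_\Q$. The Chern roots of $E$ are obtained by adding $\delta$ to those of $V$, and $g(E)$ denotes the value of a symmetric polynomial $g$ at these roots. We set $E\tw{\delta'}=V\tw{\delta+\delta'}$ and $\ctop(E)=c_{\rank E}(E)$. Quotients, and direct sums of bundles with the same twist, are formed on the underlying bundles, keeping the twist.

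We call $E$ \emph{ample} if $\zeta_E:=c_1(\mathcal O_{\PP(V)}(1))+\delta$ is a K\"ahler class on $\PP(V)$, and \emph{nef} if $\zeta_E$ is a limit of K\"ahler classes. The zero bundle counts as both, and has $\ctop=1$. For $\Q$-twisted bundles these are the usual notions, and the following facts are standard \cite[\S6.2]{Laz}. (For real twists see \S\ref{sec:kahler}.)
\begin{itemize}
\item[(N1)] Pullbacks, quotients and direct sums of nef bundles are nef.
\item[(N2)] If $E$ is nef and $\omega$ is an ample class, then $E\tw\omega$ is ample.
\end{itemize}

As in \cite{RT2}, the Schur polynomial of a partition $\lambda$ is $s_\lambda=\det(c_{\lambda_j+k-j})_{j,k}$, where $c_k$ is the $k$-th elementary symmetric polynomial in $x_1,\dots,x_e$. It vanishes if $\lambda_1>e$. If $\lambda_1\le e$, let $(\mu_1,\dots,\mu_e)$ be the conjugate partition, padded with zeros, and put
\begin{equation}\label{eq:m}
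m_k=\mu_k+e-k,\quad\text{so that}\quad m_1>\dots>m_e\ge m_{e+1}:=0.
\end{equation}
For $f\in\R[x_1,\dots,x_e]$ define the symmetric polynomial
$$\partial f=\frac{\sum_{w\in S_e}\operatorname{sgn}(w)\,f(x_{w(1)},\dots,x_{w(e)})}{\prod_{j<k}(x_j-x_k)}.$$
The Jacobi-Trudi identity \cite[I, (3.1) and (3.5)]{Mac} then reads
\begin{equation}\label{eq:jacobi}
s_\lambda=\partial(x_1^{m_1}\cdots x_e^{m_e}).
\end{equation}

\section{Flag Bundles}\label{sec:flag}

Let $E=V\tw\delta$ have rank $e\ge1$ on a manifold $X$ of dimension $d$. The flag bundle $\rho:F\to X$ of $V$ is the tower constructed as follows. Start with $K_0=V$. At step $k=1,\dots,e$, pass to $\PP(K_{k-1})$ and let $K_k$ be the kernel of $K_{k-1}\to\mathcal O(1)$. Step $k$ has fiber $\PP^{e-k}$, so $\dim F=d+\binom e2$. On $F$ put
$$y_k=c_1(K_{k-1}/K_k)+\delta\quad\text{and}\quad E_k=(V/K_k)\tw\delta.$$
Then $E_k$ is a quotient of $\rho^*E=E_e$, and has Chern roots $y_1,\dots,y_k$.

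\begin{lemma}\label{lem:gysin}
For every $f\in\R[x_1,\dots,x_e]$ we have $\rho_*f(y_1,\dots,y_e)=(\partial f)(E)$.
\end{lemma}

\begin{proof}
Both sides are linear over the ring $\Lambda$ of symmetric polynomials, the left side by the projection formula. Each $x_k$ is a root of
$$\prod_{j\ge k}(T-x_j)=\prod_{j}(T-x_j)\Big/\prod_{j<k}(T-x_j),$$
which is monic of degree $e-k+1$ with coefficients in $\Lambda[x_1,\dots,x_{k-1}]$. So the monomials dividing $f_0=\prod_kx_k^{e-k}$ span $\R[x_1,\dots,x_e]$ over $\Lambda$, and it is enough to check these. A proper divisor of $f_0$ has degree less than $\binom e2$, so both sides vanish on it. Finally $\partial f_0=1$ by Vandermonde's determinant, and $\rho_*f_0(y)=1$ because $y_k$ restricts to the hyperplane class on the fiber $\PP^{e-k}$ of step $k$.
\end{proof}

\begin{proposition}\label{prop:flag}
Suppose $E$ is nef, $\lambda_1\le e$ and $i\ge0$. Then there are a tower $\pi:Y\to X$ and a nef bundle $U$ on $Y$, with twist $\pi^*\delta$, such that
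$$\pi_*\ctop(U)=s_\lambda^{(i)}(E)\quad\text{and}\quad \dim Y-\rank U=d-(|\lambda|-i).$$
\end{proposition}

\begin{proof}
For $i=0$ take $Y=F$ and, with $m_k$ as in \eqref{eq:m},
$$U=\bigoplus_{k=1}^eE_k^{\oplus(m_k-m_{k+1})}.$$
This is nef by (N1). Its Chern roots are the $y_k$, with $y_k$ occurring $m_k$ times. Hence $\rank U=\sum_km_k=|\lambda|+\binom e2$ and $\ctop(U)=y_1^{m_1}\cdots y_e^{m_e}$. By Lemma \ref{lem:gysin} and \eqref{eq:jacobi}, this class pushes forward to $s_\lambda(E)$.

For general $i$, apply this to $E'=(V\boxtimes\mathcal O_{\PP^i}(1))\tw\delta$ on $X\times\PP^i$, which is nef as a quotient of $E^{\oplus(i+1)}$. If $\tau$ is the hyperplane class of $\PP^i$, then $s_\lambda(E')=\sum_js_\lambda^{(j)}(E)\tau^j$, and the pushforward of this to $X$ is $s^{(i)}_\lambda(E)$.
\end{proof}

\begin{example}
Take $e=3$ and $\lambda=(2,1)$, so $m=(4,2,0)$. Then $c_1(E)c_2(E)-c_3(E)$ is the pushforward of $y_1^4y_2^2=c_6(E_1^{\oplus2}\oplus E_2^{\oplus2})$.
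\end{example}

\section{Top Chern Classes}\label{sec:top}

\begin{lemma}[Bloch-Gieseker, Ross-Toma]\label{lem:top}
Let $U=W\tw\delta$ be ample of rank $r$ on a manifold $Y$ of dimension $n$.
\begin{itemize}
\item[(a)] If $n=r$, then $\int_Yc_r(U)>0$.
\item[(b)] If $n=r+2$, then $c_r(U)\in\HR(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that multiplication by $c_r(U)$ is injective on $H^{n-r}(Y;\R)$. We may assume $r\ge1$. On $p:\PP(W)\to Y$ put $\zeta=\zeta_U$ and
$$b=\sum_{k=0}^{r-1}(-1)^kc_k(U)\zeta^{r-1-k}.$$
Then $p_*b=1$, and $\zeta b=\pm c_r(U)$ by Grothendieck's relation. Suppose $a\in H^{n-r}(Y;\R)$ satisfies $a\,c_r(U)=0$. Then $\zeta ab=0$, and $ab$ has degree $n+r-2=\dim\PP(W)-1$. The Hard Lefschetz theorem for the K\"ahler class $\zeta$ gives $ab=0$, so $a=p_*(ab)=0$.

Now fix a K\"ahler class $\omega$ on $Y$. For real $t\ge0$ the class $\zeta+tp^*\omega$ is K\"ahler, so the above applies to $U\tw{t\omega}$. The classes
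$$\Gamma_t=\frac{c_r(U\tw{t\omega})}{(1+t)^r}=\frac1{(1+t)^r}\sum_{k=0}^rc_{r-k}(U)\,t^k\omega^k$$
form a continuous path from $\Gamma_0=c_r(U)$ to $\Gamma_\infty=\omega^r$. In case (a), injectivity says that $\int_Y\Gamma_t\neq0$ for finite $t$. This number is positive at $t=\infty$, and hence at $t=0$. In case (b), injectivity and Poincar\'e duality between $H^{1,1}$ and $H^{n-1,n-1}$ show that $Q_{\Gamma_t}$ is non-degenerate for finite $t$. At $t=\infty$ it has signature $(+,-,\dots,-)$ by the classical Hodge-Riemann relations, so it has this signature at $t=0$ too.
\end{proof}

\begin{lemma}\label{lem:push}
Let $\pi:Y\to X$ be a tower and let $\Gamma\in\HR(Y)$. If $\int_X(\pi_*\Gamma)h^2>0$ for some $h\in H^{1,1}(X;\R)$, then $\pi_*\Gamma\in\HR(X)$.
\end{lemma}

\begin{proof}
By the projection formula, $Q_{\pi_*\Gamma}$ is the restriction of $Q_\Gamma$ along the injection $\pi^*$. Since $Q_\Gamma$ has signature $(+,-,\dots,-)$ and is positive on $\pi^*h$, it is negative definite on the orthogonal complement of $\pi^*h$. So $Q_{\pi_*\Gamma}$ is positive on $h$ and negative definite on the orthogonal complement of $h$.
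\end{proof}

\section{Derived Schur Classes lie in $\overline{\HR}$}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be a projective manifold of dimension $d\ge2$ and $E$ a nef $\Q$-twisted bundle on $X$. If $i\ge0$ and $|\lambda|=d-2+i$, then
$$s_\lambda^{(i)}(E)\in\overline{\HR}(X).$$
\end{theorem}

\begin{proof}
Let $h$ be the class of a very ample line bundle on $X$. If $\lambda_1>\rank E$ then the class in question is zero, which is the limit of $\epsilon h^{d-2}\in\HR(X)$. Otherwise take $\pi:Y\to X$ and $U$ from Proposition \ref{prop:flag}, so $U$ has rank $r=\dim Y-2$. Fix an ample class $\omega$ on $Y$. For rational $\epsilon>0$ the bundle $U_\epsilon=U\tw{\epsilon\omega}$ is ample by (N2), so $c_r(U_\epsilon)\in\HR(Y)$ by Lemma \ref{lem:top}(b).

By Bertini's theorem, two general hyperplane sections of $X$ meet in a non-empty smooth subvariety $S$ of codimension two and class $h^2$. Each component of $\pi^{-1}(S)$ is a manifold of dimension $r$ on which $U_\epsilon$ is ample. Thus Lemma \ref{lem:top}(a) gives
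$$\int_X\pi_*c_r(U_\epsilon)\,h^2=\int_{\pi^{-1}(S)}c_r(U_\epsilon)>0.$$
By Lemma \ref{lem:push} we get $\pi_*c_r(U_\epsilon)\in\HR(X)$. As $\epsilon\to0$ these classes tend to $\pi_*c_r(U)=s_\lambda^{(i)}(E)$.
\end{proof}

This completes the proof of the main theorem, and we turn to the complements.

\begin{corollary}[{\cite[Remark 7.3]{RT2}}]\label{cor:generic}
In Theorem \ref{thm:main} assume also that $\lambda_1\le\rank E$, and let $h$ be an ample class. Then $s^{(i)}_\lambda(E\tw{th})\in\HR(X)$ for all but finitely many $t\in\Q_{>0}$.
\end{corollary}

\begin{proof}
As a polynomial in $t$,
\begin{equation}\label{eq:leading}
\Omega_t:=s^{(i)}_\lambda(E\tw{th})=\kappa\,t^{d-2}h^{d-2}+\text{lower order terms},
\end{equation}
where $\kappa=s_\lambda^{(i)}(1,\dots,1)=\binom{|\lambda|}is_\lambda(1,\dots,1)$. Here $\kappa>0$, since $s_\lambda$ is non-zero with non-negative coefficients \cite[I, (5.12)]{Mac}. So $\det Q_{\Omega_t}$ is a non-zero polynomial in $t$. Away from its roots, $Q_{\Omega_t}$ is a non-degenerate limit of forms of signature $(+,-,\dots,-)$, and therefore has that signature.
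\end{proof}

\begin{theorem}[Products; cf.\ {\cite[Theorem 7.4]{RT2}}]\label{thm:products}
Let $X$ be a projective manifold of dimension $d\ge2$. Let $G_1,\dots,G_p$ be nef vector bundles on $X$, or more generally nef $\Q$-twisted bundles with a common twist. If $\sum_j(|\lambda^j|-i_j)=d-2$, then
$$\prod_js^{(i_j)}_{\lambda^j}(G_j)\in\overline{\HR}(X).$$
\end{theorem}

\begin{proof}
We may assume that no factor is zero. Let $\pi_j:Y_j\to X$ and $U_j$ be given by Proposition \ref{prop:flag} for the $j$-th factor. Then $\pi:Y=Y_1\times_X\dots\times_XY_p\to X$ is a tower, and $U=\bigoplus_jU_j$ is nef on $Y$. Integration along the fibers commutes with base change, so the projection formula and a dimension count give
\begin{equation}\label{eq:product}
\pi_*\ctop(U)=\prod_js^{(i_j)}_{\lambda^j}(G_j),\qquad\dim Y-\rank U=d-\sum_j(|\lambda^j|-i_j).
\end{equation}
The proof of Theorem \ref{thm:main} applies word for word to this $Y$ and $U$.
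\end{proof}

\section{The K\"ahler case}\label{sec:kahler}

We now allow arbitrary compact K\"ahler manifolds and real twists. By the $\partial\bar\partial$-lemma, our definition of nefness agrees with the metric one used in \cite{DPS} and \cite[\S8]{RT2}. The next lemma is well known (see \cite{DPS} for untwisted bundles).

\begin{lemma}\label{lem:nef}
Properties (N1) and (N2) hold for real twists, with $\omega$ any K\"ahler class.
\end{lemma}

\begin{proof}
Pullbacks and quotients induce maps of projective bundles compatible with the classes $\zeta$, and the pullback of a nef class is nef. For (N2), choose $C>1$ so large that $\zeta_E+C\omega$ is K\"ahler. Then $\zeta_E+\omega=(1-C^{-1})\zeta_E+C^{-1}(\zeta_E+C\omega)$ is the sum of a nef class and a K\"ahler class, so is K\"ahler.

For direct sums, let $V_1\tw\delta$ and $V_2\tw\delta$ be nef. Fix $t>0$ and represent $\delta+t\omega$ by a smooth $(1,1)$-form with local potentials $\varphi$. By (N2), there is a metric on $\mathcal O_{\PP(V_j)}(1)$ whose curvature becomes positive on adding this form. The logarithm of the squared dual norm is a smooth function $u_j$ on the complement of the zero section in $V_j^*$, such that $u_j(zv)=u_j(v)+\log|z|^2$ and $u_j+\varphi$ is plurisubharmonic. The regularized maximum \cite[I.5.18]{Dem} of $u_1(v_1)$ and $u_2(v_2)$ has the same properties on $(V_1\oplus V_2)^*$. (It is smooth near a point where exactly one $v_j$ vanishes, since there it equals the other function.) So the class $\zeta$ of $(V_1\oplus V_2)\tw{\delta+t\omega}$ has a semipositive representative. Now let $t\to0$.
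\end{proof}

It follows that \S\ref{sec:flag}, \S\ref{sec:top} and the construction giving \eqref{eq:product} are valid in this setting. Only the use of Bertini's theorem has to be replaced. We do this by taking $h=c_1(E)$, which is itself a Schur class.

\begin{theorem}[{\cite[Theorem 8.3]{RT2}}]\label{thm:kahler}
Let $X$ be a compact K\"ahler manifold of dimension $d\ge2$ and $E$ a nef twisted bundle on $X$. If $i\ge0$ and $|\lambda|=d-2+i$, then $s^{(i)}_\lambda(E)\in\overline{\HR}(X)$.
\end{theorem}

\begin{proof}
As before we may assume $\lambda_1\le e=\rank E$. Fix a K\"ahler class $\eta$ on $X$, and consider the polynomial
$$f(t)=\int_Xs^{(i)}_\lambda(E\tw{t\eta})\,c_1(E\tw{t\eta})^2.$$
Let $t\ge0$. Since $c_1=s_{(1)}$, formula \eqref{eq:product} with three factors writes $f(t)$ as the integral of the top Chern class of a nef bundle whose rank equals the dimension of its base. Hence $f(t)\ge0$, by (N2), Lemma \ref{lem:top}(a) and a passage to the limit. By the expansion \eqref{eq:leading}, the coefficient of $t^d$ in $f$ is $\kappa e^2\int_X\eta^d\ne0$. So $f(t)>0$ for all small $t>0$. As $\overline{\HR}(X)$ is closed, we may replace $E$ by $E\tw{t\eta}$ for such $t$, and so assume that $\int_Xs_\lambda^{(i)}(E)h^2>0$ with $h=c_1(E)$.

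Take $\pi:Y\to X$ and $U$ from Proposition \ref{prop:flag}, and a K\"ahler class $\omega$ on $Y$. For $\epsilon>0$ the class $\Gamma_\epsilon=\ctop(U\tw{\epsilon\omega})$ lies in $\HR(Y)$ by Lemma \ref{lem:top}(b), and $\pi_*\Gamma_\epsilon\to s_\lambda^{(i)}(E)$ as $\epsilon\to0$. For small $\epsilon$ we therefore have $\int_X(\pi_*\Gamma_\epsilon)h^2>0$, and Lemma \ref{lem:push} gives $\pi_*\Gamma_\epsilon\in\HR(X)$.
\end{proof}

\end{document}
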